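\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}

\title[A short proof of the relative $L^\infty$ estimate]
{A short proof of the relative $L^\infty$ estimate for complex
Monge--Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Liu's relative $L^\infty$ estimate for Hessian
type equations on compact K\"ahler manifolds, for every entropy weight and
uniformly as the background metric degenerates. We insert a nearly optimal
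barrier into the right-hand side of one auxiliary Monge--Amp\`ere equation.
By the maximum principle the solution is a better barrier, unless the
estimate already holds. The argument needs no De Giorgi or Moser iteration,
no capacities or envelopes, and no reduction to $L^q$ densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Liu \cite{Liu}, which derives uniform and Trudinger type estimates from a
single pointwise inequality. For the complex Monge--Amp\`ere equation, the
uniform estimate was first obtained by Yau \cite{Yau} through Moser
iteration. Ko\l odziej \cite{Kol} extended it to densities in Orlicz spaces
by means of capacities. Chen and Cheng \cite{CC} introduced the comparison
with an auxiliary Monge--Amp\`ere equation. Guo, Phong and Tong \cite{GPT}
and Guo and Phong \cite{GP} combined this comparison with De Giorgi
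iteration to treat fully nonlinear equations and degenerating metrics, and
Qiao \cite{Qiao} weakened their integrability assumption. Liu's theorem
allows an arbitrary entropy weight.

Let $(M^n,\omega_M)$ be a compact connected K\"ahler manifold and let
$\omega$ be a second K\"ahler metric. Write
$\omega_\varphi=\omega+\ddc\varphi$ and $V_\omega=\int_M\omega^n$, and let
$\lambda[\omega_\varphi]$ be the vector of eigenvalues of $\omega_\varphi$
with respect to $\omega_M$. The equation is
\begin{equation}\label{eq:main}
g(\lambda[\omega_\varphi])=c_\omega e^F,\qquad
\lambda[\omega_\varphi]\in\Gamma,\qquad \sup_M\varphi=0,
\end{equation}
where $c_\omega>0$ is a constant and $F$ is smooth. The set
$\Gamma\subset\RR^n$ is an open convex symmetric cone that contains the
positive orthant and lies in $\{\sum\lambda_i>0\}$. The function $g$ is
symmetric on $\Gamma$, and its derivatives
$g_i=\partial g/\partial\lambda_i$ satisfy
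\begin{equation}\label{eq:structure}
g_i>0,\qquad \prod_{i=1}^n g_i\geq\gamma_0,\qquad
\sum_{i=1}^n\lambda_ig_i\leq c_0\,g
\end{equation}
for some $\gamma_0,c_0>0$. The product is the determinant of the derivative
of $g$, viewed as a function of a Hermitian matrix.

By a \emph{weight} we mean a nondecreasing function
$\Phi:\RR\to(0,\infty)$ with $\Phi(\infty)=\infty$. No continuity or growth
condition is imposed. We set
\[
h(s)=\int_0^s\Phi(x)^{-\frac1n}\,dx,\qquad
\cN_\Phi(F)=\int_M\Phi(F)e^{nF}\omega_M^n .
\]

\begin{theorem}[{Liu \cite[Theorem 1.1]{Liu}}]\label{thm:main}
Suppose that $\omega\leq\kappa\omega_M$, that $\varphi$ is a smooth solution
of \eqref{eq:main}, and that $\Phi$ is a weight. There is an
$\omega$-plurisubharmonic function $\psi$ with $\sup_M\psi=0$ such that, for
every $\beta>0$,
\begin{equation}\label{eq:relative}
-\varphi\leq C_1h(-\beta\psi+C_2)+C_3 .
\end{equation}
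Moreover, the following estimates hold.
\begin{enumerate}
\item If $\Phi(x)=x^p$ for large $x$, with $0<p<n$, then
\[\int_M\exp\big(C_4(-\varphi)^{\frac n{n-p}}\big)\,\omega^n\leq C_5.\]
\item If $\Phi(x)=x^n$ for large $x$, then
\[\int_M\exp\exp\big(C_4(-\varphi)\big)\,\omega^n\leq C_5.\]
\item If $\Phi(x)=x^n(\log x)^p$ for large $x$, with $0<p<n$, then
\[\int_M\exp\exp\big(C_4(-\varphi)^{\frac n{n-p}}\big)\,\omega^n\leq C_5.\]
\item If $\int_0^\infty\Phi^{-1/n}<\infty$, then $-\varphi\leq C_4$.
\item For every weight and every $\lambda>0$,
$\int_Me^{-\lambda\varphi}\omega^n\leq C_\lambda$.
\end{enumerate}
The positive constants depend only on
$M,n,\omega_M,\kappa,c_0,\gamma_0,\Phi,\beta$ and on upper bounds for
$c_\omega^n/V_\omega$ and $\cN_\Phi(F)$. The constant $C_\lambda$ also
depends on $\lambda$.
\end{theorem}

Our proof produces a smooth $\psi$ and works with any $C_2\geq0$. It does
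not use the normalization $\int_Me^{nF}\omega_M^n=\int_M\omega_M^n$ made in
\cite{Liu}.

The proof in \cite{Liu} has two stages. One auxiliary equation reduces the
problem to a density in $L^q$. A further family of auxiliary equations,
indexed by the sublevel sets, then feeds a De Giorgi iteration, which gives
a relative estimate of the kind found by Darvas, Di Nezza and Lu \cite{DDL}.
For the uniform estimate, Guedj and Lu \cite{GL2} shortened this route by
reducing to Yau's Moser iteration, whose constant involves the Sobolev
constant of $\omega$. Dang, Zhang and Zhou \cite{DZZ} carry out the two
stages in big classes. The envelope method of Guedj and Lu \cite{GL1} avoids
iteration. It rests instead on Bedford--Taylor theory and on a differential
inequality for a function built from the distribution of $\varphi$.

We replace both stages by an extremal choice. For a concave function $H$
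comparable to $h$, we take a K\"ahler potential $\psi$ that nearly minimizes
$\max_M(-\varphi-H(-\psi))$. We then solve one Monge--Amp\`ere equation
whose density contains the factor $H'(1-\psi)^{-n}$. If the minimum were
large, the solution would give a smaller value than the minimum. The entropy
is needed only to check that this density has mass less than one.

To our knowledge this extremal argument is new. The other ingredients are
not. Auxiliary equations come from \cite{CC,GPT}. Concave functions of a
potential are used as barriers in \cite{GPT,Liu,GL2}, and inequality
\eqref{eq:touch} below is a pointwise counterpart of the key lemma of
\cite{GL1}. Restricting the density to a sublevel set of small mass appears
in \cite{GPT,GL2}. That only a determinant inequality and an $L^1$ bound
matter is observed in \cite{GL2} and by Fang, Ma and Wu \cite{FMW}. Putting
one potential into the equation for the next is familiar from the Ricci
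iteration \cite{Rub}, although here nothing has to converge.

Besides Green's formula on $(M,\omega_M)$, we quote two classical results,
both of which are also used in \cite{Liu}. Let
\[
\cH=\{\psi\in C^\infty(M):\ \omega_\psi>0,\ \sup_M\psi=0\}.
\]
\begin{itemize}
\item[(Y)] \emph{Yau's theorem} \cite{Yau}. If $\rho>0$ is smooth and
$\int_M\rho\,\omega_M^n=1$, then some $v\in\cH$ satisfies
$\omega_v^n=V_\omega\,\rho\,\omega_M^n$.
\item[(T)] \emph{Tian's inequality} \cite[Proposition 2.1]{Tian}. If
$\omega\leq\kappa\omega_M$, there are $\alpha\in(0,1]$ and $C_\alpha$,
depending only on $M,\omega_M,\kappa$, such that
$\int_Me^{-\alpha\psi}\omega_M^n\leq C_\alpha$ for all $\psi\in\cH$.
\end{itemize}
In (T), Tian's result for $\omega_M$ is applied to $\psi/\kappa$. From (Y)
we use only the existence of $v$, and no estimate for it.

Section \ref{sec:relative} contains the extremal argument. In Section
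\ref{sec:entropy} we choose $H$ from the weight and deduce the Trudinger
type and uniform estimates. In Section \ref{sec:general} we apply these to
\eqref{eq:main}, and show that one may also take the particular function
$\psi$ used in \cite{Liu}.

\section{Relative \texorpdfstring{$L^\infty$}{L-infinity}-estimate}
\label{sec:relative}

\begin{proposition}\label{prop:key}
Let $\varphi\in C^2(M)$, and let $f\geq0$ be a continuous function such that
\begin{equation}\label{eq:det}
\omega_\varphi^n\leq V_\omega f\,\omega_M^n
\quad\text{at every point where }\omega_\varphi>0 .
\end{equation}
Let $H\in C^1([0,\infty))$ be concave, with $H(0)=0$ and
$\epsilon\leq H'\leq1$ for some $\epsilon>0$. Suppose that $T\in\RR$
satisfies
\begin{equation}\label{eq:mass}
\int_{\{-\varphi\geq T\}}\frac{f\,\omega_M^n}{H'(1-\psi)^n}<1
\qquad\text{for every }\psi\in\cH .
\end{equation}
Then $-\varphi\leq T+H(-\psi)$ for some $\psi\in\cH$.
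\end{proposition}

\begin{proof}
For $\psi\in\cH$ put $m(\psi)=\max_M\big(-\varphi-H(-\psi)\big)$. Assume, to
the contrary, that $m>T$ on $\cH$. Choose $\psi\in\cH$ with
\[
m(\psi)<\inf_{\cH}m+\epsilon .
\]
The set $E=\{-\varphi\geq T\}$ is closed and the integrand in
\eqref{eq:mass} is continuous. Hence there is a smooth $\rho>0$ with
\begin{equation}\label{eq:rho}
\int_M\rho\,\omega_M^n=1,\qquad f<H'(1-\psi)^n\rho\quad\text{on }E .
\end{equation}
(Cut off the integrand outside a small neighborhood of $E$, smooth it, and
add a positive constant.) By (Y), there is $v\in\cH$ with
$\omega_v^n=V_\omega\,\rho\,\omega_M^n$.

Let $x$ be a maximum point of $-\varphi-H(-v)$. Since $H\geq0$, we have
$-\varphi(x)\geq m(v)>T$, so $x\in E$. Put $\tau=H'(-v(x))\in(0,1]$. The
concave function $H$ lies below its tangent line at $-v(x)$, so
$-\varphi+\tau v$ also attains its maximum at $x$. Therefore, at $x$,
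\begin{equation}\label{eq:touch}
\omega_\varphi\geq\omega+\tau\ddc v=(1-\tau)\omega+\tau\omega_v
\geq\tau\omega_v>0 .
\end{equation}
Taking determinants and using \eqref{eq:det} and \eqref{eq:rho}, we find at
$x$ that
\[
H'(-v)^n\rho\leq f<H'(1-\psi)^n\rho .
\]
As $H'$ is nonincreasing, this forces $-v(x)>1-\psi(x)$. Since
$H'\geq\epsilon$,
\[
m(v)=-\varphi(x)-H(-v(x))\leq-\varphi(x)-H(-\psi(x))-\epsilon
\leq m(\psi)-\epsilon .
\]
Thus $m(v)<\inf_\cH m$, which is absurd.
\end{proof}

\begin{remark}
The number $\epsilon$ serves only to make the improvement strict. We will
verify \eqref{eq:mass} with $T$ independent of $\epsilon$.
\end{remark}

\section{Trudinger-type and \texorpdfstring{$L^\infty$}{L-infinity}-estimates
from an entropy bound}\label{sec:entropy}

\begin{theorem}\label{thm:entropy}
Let $\omega\leq\kappa\omega_M$ and let $\Phi$ be a weight. Suppose that
$\varphi\in C^2(M)$, $F\in C^0(M)$ and $K,N,B>0$ satisfy
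\begin{enumerate}
\item[(a)] $\omega_\varphi^n\leq KV_\omega e^{nF}\omega_M^n$ at every point
where $\omega_\varphi>0$;
\item[(b)] $\cN_\Phi(F)\leq N$;
\item[(c)] $\int_M(-\varphi)_+\,\omega_M^n\leq B$.
\end{enumerate}
Then there is $\psi\in\cH$ such that, for every $\beta>0$,
\begin{equation}\label{eq:bound}
-\varphi\leq C\max\{1,\beta^{-1}\}\,h(-\beta\psi)+C,
\end{equation}
where $C$ depends only on $n,\alpha,C_\alpha,\Phi,K,N,B$.
\end{theorem}

\begin{proof}
The function $h$ is increasing and concave with $h(0)=0$. Hence
$h(s)\leq\max\{1,\beta^{-1}\}h(\beta s)$ for $s\geq0$, and it is enough to
treat $\beta=1$.

\smallskip
\emph{Choice of $H$.} As a continuous substitute for $\Phi^{-1/n}$ we use
the decreasing function
\[
k(s)=h(s)-h(s-1)+e^{-s}=\int_{s-1}^s\Phi(x)^{-\frac1n}dx+e^{-s}.
\]
For $s\geq0$ it satisfies
\begin{equation}\label{eq:k}
k(s)^{-n}\leq\min\{\Phi(s),e^{ns}\},\qquad
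\int_0^sk\leq h(s)-h(-1)+1 .
\end{equation}
The second inequality holds because
$\int_0^sk=\int_{s-1}^sh-\int_{-1}^0h+1-e^{-s}$. Let $b=\alpha/(2n)$. For
$\epsilon\in(0,1]$ and $A>0$, define $H$ by
\[
H(0)=0,\qquad H'(s)=\min\{1,\ \epsilon+A\,k(bs)\}.
\]
Then $H$ is $C^1$ and concave, $\epsilon\leq H'\leq1$, and
$H'(s)^{-n}\leq1+A^{-n}k(bs)^{-n}$.

\smallskip
\emph{The mass condition.} We check \eqref{eq:mass} for $f=Ke^{nF}$.
Separating the cases $s\leq F$ and $s>F$, we get from \eqref{eq:k} that
\[
k(s)^{-n}e^{nF}\leq\Phi(F)e^{nF}+e^{2ns}.
\]
Take $s=b(1-\psi)$ with $\psi\in\cH$ and integrate. By (b) and (T),
\[
\int_Mk\big(b(1-\psi)\big)^{-n}e^{nF}\omega_M^n\leq N+eC_\alpha .
\]
For $T>0$, the set $\{-\varphi\geq T\}$ has volume at most $B/T$ by (c).
Splitting it according to whether $F\geq L$ or $F<L$, we see that the
integral of $e^{nF}$ over it is at most $N/\Phi(L)+e^{nL}B/T$. Altogether,
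\[
\int_{\{-\varphi\geq T\}}\frac{Ke^{nF}\omega_M^n}{H'(1-\psi)^n}
\leq K\left(\frac N{\Phi(L)}+\frac{e^{nL}B}T+\frac{N+eC_\alpha}{A^n}\right).
\]
Choose $L$ with $\Phi(L)\geq4KN$, and set $T=4KBe^{nL}$ and
$A^n=4K(N+eC_\alpha)$. The right-hand side is then at most $3/4$.

Proposition \ref{prop:key} now applies. By \eqref{eq:k} and $b\leq1$, it
gives $\psi_\epsilon\in\cH$ with
\begin{equation}\label{eq:eps}
-\varphi\leq T+H(-\psi_\epsilon)
\leq A_1h(-\psi_\epsilon)+A_2+\epsilon(-\psi_\epsilon).
\end{equation}
Here $A_1=A/b$ and $A_2=T+A_1(1-h(-1))$ are positive and independent of
$\epsilon$.

\smallskip
\emph{Removing $\epsilon$.} If $h(\infty)=\infty$, choose $R\geq1$ with
$A_1h(R)\geq\max_M(-\varphi)$, and take $\psi=\psi_{1/R}$. Where
$-\psi\leq R$, the last term of \eqref{eq:eps} is at most $1$. Elsewhere
$-\varphi\leq A_1h(R)\leq A_1h(-\psi)$. So
$-\varphi\leq A_1h(-\psi)+A_2+1$ on $M$.

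If $h(\infty)<\infty$, then \eqref{eq:eps} and (T) give
\[
\int_M\big(-\varphi-A_1h(\infty)-A_2\big)_+\omega_M^n
\leq\epsilon\int_M(-\psi_\epsilon)\,\omega_M^n
\leq\frac{\epsilon\,C_\alpha}\alpha .
\]
Letting $\epsilon\to0$ yields $-\varphi\leq A_1h(\infty)+A_2$, and we take
$\psi=0$.
\end{proof}

\begin{corollary}\label{cor:integrals}
If in addition $\varphi\leq0$, then statements \textup{(1)--(5)} of Theorem
\ref{thm:main} hold with $\omega_M^n$ in place of $\omega^n$. The constants
depend only on the data in Theorem \ref{thm:entropy}, and on $\lambda$ in
\textup{(5)}.
\end{corollary}

\begin{proof}
Take $\beta=\alpha$ in \eqref{eq:bound} and write $s=-\alpha\psi\geq0$. Then
\[
0\leq-\varphi\leq C\big(1+h(s)\big),\qquad
\int_Me^s\omega_M^n\leq C_\alpha .
\]
In cases (1), (2) and (3), $1+h(s)$ is at most a constant times
\[
(1+s)^{1-\frac pn},\qquad\log(e+s),\qquad\big(\log(e+s)\big)^{1-\frac pn},
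\]
respectively. For small $C_4$, the integrand in each case is therefore at
most $\exp(e+s)$. In case (4), $h$ is bounded. In case (5), $h(t)=o(t)$ as
$t\to\infty$ because $\Phi(\infty)=\infty$, so $-\lambda\varphi\leq s+C$
with $C$ depending also on $\lambda$.
\end{proof}

\section{General Hessian equations}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypotheses of Theorem \ref{thm:entropy}. Where
$\omega_\varphi>0$, the arithmetic--geometric mean inequality and
\eqref{eq:structure} give
\[
n\Big(\gamma_0\prod_i\lambda_i\Big)^{\frac1n}\leq\sum_i\lambda_ig_i
\leq c_0c_\omega e^F .
\]
So (a) holds for any $K\geq(c_0/n)^n\gamma_0^{-1}c_\omega^n/V_\omega$.
Hypothesis (b) is the entropy bound.

For (c), let $\Delta=\operatorname{tr}_{\omega_M}\ddc$. Since
$\sum\lambda_i>0$ and $\omega\leq\kappa\omega_M$, we have
$\Delta\varphi\geq-n\kappa$. Let $G$ be the Green's function of $\Delta$,
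made nonnegative by adding a constant. At a point $x$ where $\varphi(x)=0$,
Green's formula gives
\[
\frac{\int_M(-\varphi)\,\omega_M^n}{\int_M\omega_M^n}
=\int_MG(x,\cdot)(-\Delta\varphi)\,\omega_M^n
\leq n\kappa\int_MG(x,\cdot)\,\omega_M^n\leq C(M,\omega_M)\,\kappa .
\]

Theorem \ref{thm:entropy} now gives \eqref{eq:relative}, for any $C_2\geq0$
because $h$ is increasing. Statements (1)--(5) follow from Corollary
\ref{cor:integrals} and $\omega^n\leq\kappa^n\omega_M^n$.
\end{proof}

Theorem \ref{thm:main} is now proved. In \cite[Section 8]{Liu} the function
$\psi$ is a specific one, namely the solution of \eqref{eq:psi0} below. This
version follows by combining Theorem \ref{thm:entropy} with Liu's comparison
of $F$ and $\psi_0$. We take $\Phi$ smooth so that the equation has a smooth
solution.

\begin{proposition}
In Theorem \ref{thm:main}, suppose that $\Phi$ is smooth, and let
$\psi_0\in\cH$ solve
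\begin{equation}\label{eq:psi0}
\omega_{\psi_0}^n=V_\omega\frac{\Phi(F)e^{nF}}{\cN_\Phi(F)}\,\omega_M^n .
\end{equation}
Then \eqref{eq:relative} holds with $\psi=\psi_0$.
\end{proposition}

\begin{proof}
Keep $K,N,B,b$ as above, and choose $\Lambda\geq0$ with
$\Phi(\Lambda)\geq2^nKN$. For $s\geq0$ the function
\[
Q(s)=b^{-1}(KN)^{\frac1n}\big(h(bs+\Lambda)-h(\Lambda)\big)
\]
is smooth and concave, with $0<Q'\leq\frac12$ and
$0\leq Q(s)\leq b^{-1}(KN)^{1/n}h(s)$. Put
\[
\tilde\varphi=2\big(\varphi+Q(-\psi_0)\big),\qquad
\tilde F=\Lambda-b\psi_0 .
\]
Writing $Q'$ for $Q'(-\psi_0)=(KN/\Phi(\tilde F))^{1/n}$, we have
$\ddc Q(-\psi_0)\leq Q'\cdot(\omega-\omega_{\psi_0})$, and hence
\[
\omega_{\tilde\varphi}\leq2\big(\omega_\varphi-Q'\omega_{\psi_0}\big).
\]
At a point where $\omega_{\tilde\varphi}>0$ we thus have
$\omega_\varphi>Q'\omega_{\psi_0}>0$. Taking determinants and using (a) and
\eqref{eq:psi0}, we get $\Phi(F)<\Phi(\tilde F)$. So $F<\tilde F$ at this
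point, and
\[
\omega_{\tilde\varphi}^n\leq2^n\omega_\varphi^n
\leq2^nKV_\omega e^{n\tilde F}\omega_M^n .
\]
Also $\int_Me^{2n\tilde F}\omega_M^n\leq e^{2n\Lambda}C_\alpha$ by (T), and
$\int_M(-\tilde\varphi)_+\omega_M^n\leq2B$. Theorem \ref{thm:entropy}
therefore applies to $(\tilde\varphi,\tilde F)$ with the weight $e^{nx}$,
whose associated function $1-e^{-s}$ is at most $1$. It gives
$-\tilde\varphi\leq C$, so $-\varphi\leq Q(-\psi_0)+C/2$. Finally,
$h(-\psi_0)\leq\max\{1,\beta^{-1}\}h(-\beta\psi_0)$ as before.
\end{proof}

\end{document}
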